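\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Short proofs of two theorems on normal subgroups of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\emph{Abstract}
\end{center}

\noindent Let $G$ be a compact group with finitely generated component group.
Nikolov and Segal proved that $[H,G]$ is closed whenever $H$ is a closed normal
subgroup, and determined when $G$ has a proper dense normal subgroup. We give
short proofs of both theorems. The first is reduced, by Chevalley's theorem on
zeros of polynomials, to the known case of the derived group of a profinite
group. In the second, one count replaces a case analysis of automorphisms.

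\setcounter{section}{-1}

\section{Introduction}

Compact groups are assumed to be Hausdorff. A compact group $G$, with identity
component $G^{0}$, is of \emph{f.g. type} if $G/G^{0}$ is topologically finitely
generated. The paper \cite{NS3} of Nikolov and Segal has two main results on
such groups, restated below as Theorems \ref{comm} and \ref{dns}. This note
proves both in full, without using any result of \cite{NS3}.

Like the original proofs, ours start from the earlier theory of finitely
generated profinite groups. We need two statements from it. Both depend on the
classification of finite simple groups, and we do not reprove them.

\begin{theorem}
\label{derived}\emph{(\cite{NS1}, Theorem 1.4, case $H=G$)} The abstract derived
group of a finitely generated profinite group is closed.
\end{theorem}

\begin{theorem}
\label{supp}\emph{(\cite{NS2}, Corollary 1.8)} Let $\Gamma$ be a finitely
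generated profinite group, and $\Gamma_{0}$ the intersection of its open normal
subgroups with almost-simple quotient. An abstract normal subgroup $N$ with
$N\Gamma^{\prime}=N\Gamma_{0}=\Gamma$ is equal to $\Gamma$.
\end{theorem}

The obstacle in Theorem \ref{comm} is that the relevant finite sections of $G$
are boundedly generated only modulo a centralizer. In \cite{NS3} this is
overcome by reworking the proof of the `Key Theorem' of \cite{NS2}, with its
fixed-point estimates, counts of generating tuples and bounds for fibres of
commutator maps. Here all of that is replaced by the elementary Proposition
\ref{key}: a single element of $[H,G]$ involves only boundedly many normal
generators from $H$. The idea of controlling commutators by the coinvariants of
the square of a chief factor comes from \cite{Sg} and \cite{NS1}, Sections 6--7.

For Theorem \ref{dns} we keep the strategy of \cite{NS3}, which is to study
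automorphisms of simple groups with the help of \cite{LiSh}. We treat finite and
Lie quotients together, however. The six cases of the centralizer estimate in
\cite{NS3} give way to one count of images of a basis. The eigenvalue estimates
in $\mathrm{SU}(n)$, and the results on Lie groups quoted there from \cite{NS2},
give way to two short arguments. We borrow the rank length on classical groups
(see \cite{LiSh}, \cite{ST}), the observation that elements of finite length
form a normal subgroup (see \cite{DL}), and a classical double commutator trick,
often attributed to Higman and also used in \cite{NS2}, Section 2.1.

The following facts about a compact group $G$ are standard.

\begin{description}
\item[(C1)] $G$ is the inverse limit of its Lie quotients (\cite{HM}, Lemma 9.1).

\item[(C2)] If $G$ is connected, then $G^{\prime}$ is closed and consists of
commutators, and $G/\mathrm{Z}(G)$ is a Cartesian product of centreless
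connected simple Lie groups (\cite{HM}, Theorems 9.2, 9.24). Such Lie groups are
abstractly simple (\cite{HM}, Theorem 9.90).

\item[(C3)] $G=G^{0}D$ for some profinite subgroup $D$ (Lee's theorem;
\cite{HM}, Theorem 9.41).
\end{description}

We write $[x,y]=x^{-1}x^{y}$, and $[X,y]$ for the \emph{set} $\{[x,y]\mid x\in
X\}$. The subgroups $[H,G]$ and $G^{\prime}$ are generated algebraically, and a
bar denotes closure.

\section{Commutators}

\subsection{The main result}

\begin{theorem}
\label{comm}If $H$ is a closed normal subgroup of a compact group $G$ of f.g.
type, then $[H,G]$ is closed.
\end{theorem}

We deduce this from the following statement, proved in the next subsection.

\begin{proposition}
\label{key}Let $H$ be a finite normal subgroup of a group $G$, and suppose that
$G/\mathrm{C}_{G}(H)$ is generated by $d$ elements. For each $c\in[H,G]$ there
exist $d+2$ elements of $H$ whose normal closure $K$ in $G$ satisfies
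$c\in[K,G]$.
\end{proposition}

Recall that if $A$ is an abelian normal subgroup of a group $G=\mathrm{C}%
_{G}(A)\langle g_{1},\ldots,g_{d}\rangle$, then
\begin{equation}
[A,G]=[A,g_{1}]\cdots[A,g_{d}].\label{ab}
\end{equation}
Indeed, the right-hand side is a subgroup $B$, and the elements $g$ with
$[A,g]\subseteq B$ form a subgroup of $G$.

Let $G$ and $H$ be as in Theorem \ref{comm}, and let $g_{1},\ldots,g_{d}$
generate $G$ topologically modulo $G^{0}$. We are free to factor out any closed
normal subgroup of $G$ contained in $[H,G]$.

\medskip

\emph{First reduction: $H^{0}\leq\mathrm{Z}(G)$ and $[H,G^{0}]=1$.}

\medskip

Note that $G^{0}$ centralizes every closed abelian subgroup that it normalizes,
since it acts continuously on the discrete dual group.

By (C2) we may factor out $(H^{0})^{\prime}$. Then $H^{0}$ is abelian, so it is
centralized by $G^{0}$. The subgroup $[H^{0},g_{1}]\cdots[H^{0},g_{d}]$ is
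compact. By (\ref{ab}) it contains $[H^{0},g]$ for a dense set of $g\in G$, so
it equals $[H^{0},G]$. Factoring it out makes $H^{0}$ central.

For $h\in H$, the connected set $\{[h,x]\mid x\in G^{0}\}$ now lies in $H^{0}$.
So $G^{0}$ normalizes the abelian group $\overline{\langle h\rangle}H^{0}$, and
hence centralizes $h$.

\medskip

\emph{Second reduction: $H$ is profinite.}

\medskip

Write $H=H^{0}D$ as in (C3), and note that $D\vartriangleleft H$. Let $\Delta$ be
the closed normal closure of $D$ in $G$. In a Lie quotient of $G$, the image of
$D$ is finite. It is centralized by the identity component, so it has finitely
many conjugates. These are normal in the image of $H$, so they generate a finite
group. Thus $\Delta$ has finite image in every Lie quotient, and is profinite by
(C1). As $H=H^{0}\Delta$ we have $[H,G]=[\Delta,G]$, and we replace $H$ by
$\Delta$.

\medskip

\emph{Conclusion of the proof.}

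\medskip

Let $c\in\overline{[H,G]}$. The open subgroups $U$ of $H$ that are normal in $G$
form a base at $1$ in $H$. For each of them, consider the set of tuples
$(k_{1},\ldots,k_{d+2})$ in $H$ such that
\[
c\in[\langle k_{1}^{G},\ldots,k_{d+2}^{G}\rangle,G]\,U.
\]
This set is closed, and it shrinks with $U$. It is non-empty by Proposition
\ref{key}, applied to $H/U\vartriangleleft G/U$. By compactness, one tuple works
for all $U$. If $K\leq H$ is its closed normal closure in $G$, then
$c\in\overline{[K,G]}$.

The group $\Gamma=G/G^{0}$ acts continuously on $K$ by conjugation. The
semidirect product $P=K\rtimes\Gamma$ is profinite, and is topologically
generated by $2d+2$ elements. Every inner automorphism of $K$ is induced by an
element of $\Gamma$, so $K^{\prime}\leq[K,\Gamma]=[K,G]$. Hence $P/[K,\Gamma]$ is
the direct product of $\Gamma$ and the abelian group $K/[K,\Gamma]$, and
therefore
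\[
[K,G]=K\cap P^{\prime}.
\]
This is closed by Theorem \ref{derived}. So $c\in[K,G]\leq[H,G]$, and Theorem
\ref{comm} follows.

\medskip

\noindent\textbf{Remark.} The argument also gives the uniform bound of
\cite{NS3}, Theorem 1.2. By \cite{NS1}, Theorem 1.7 and compactness, each element
of $P^{\prime}$ is a product of $w=O(d^{3})$ commutators. For $k,l\in K$ and
$\gamma,\delta\in\Gamma$ we have
\[
[k\gamma,l\delta]=[k,l\delta]^{\gamma}\,[\gamma,\delta]\,[\gamma,l]^{\delta}.
\]
The set $\{[k,g]\mid k\in K,~g\in G\}$ is closed under inversion and conjugation,
so each element of $K\cap P^{\prime}$ is a product of $2w$ of its members.
Allowing for the first reduction, each element of $[H,G]$ is a product of
$1+d+2w$ commutators $[h,g]$ with $h\in H$ and $g\in G$.

\subsection{Boundedly many normal generators}

Let $K$ be a finite normal subgroup of a group $G$, and $V$ a finite irreducible
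$G$-module. We write $\mathrm{Hom}_{G}(K,V)$ for the additive group of
$G$-equivariant homomorphisms $K\rightarrow V$. The following criterion is well
known (compare \cite{St}, Section 2).

\begin{lemma}
\label{gens}Let $s\geq1$. If $|\mathrm{Hom}_{G}(K,V)|\leq|V|^{s}$ for every such
$V$, then $K$ is the normal closure in $G$ of $s$ elements.
\end{lemma}

\begin{proof}
We may factor out the intersection of the maximal proper $G$-invariant subgroups
of $K$. Then $K$ is a direct product of minimal normal subgroups of $G$. Group
these into blocks: each non-abelian factor on its own, and the abelian factors by
module isomorphism type. A $G$-invariant subgroup that projects onto every block
is all of $K$, so it suffices to treat one block.

A non-abelian block needs one normal generator. For a block $V^{n}$, put
$E=\mathrm{End}_{G}(V)$ and $m=\dim_{E}V$. The hypothesis gives $|E|^{n}%
\leq|E|^{ms}$, so $n\leq ms$. The image of $\mathbb{Z}G$ in $\mathrm{End}(V)$ is
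the ring $\mathrm{End}_{E}(V)$, which is a cyclic module isomorphic to $V^{m}$.
So $V^{n}$ is generated by $s$ elements.
\end{proof}

\medskip

We also use Chevalley's theorem (\cite{Se}, Chapter I, \S 2): homogeneous
polynomials of positive degree over $\mathbb{F}_{p}$ have a non-trivial common
zero if the number of variables exceeds the sum of their degrees.

\medskip

\noindent\textbf{Proof of Proposition \ref{key}.} Write $G=\mathrm{C}%
_{G}(H)\langle g_{1},\ldots,g_{d}\rangle$. Among the normal subgroups $K$ of $G$
with $K\leq H$ and $c\in[K,G]$, choose a minimal one. Applying (\ref{ab}) to
$K/K^{\prime}$ gives
\begin{equation}
c=\prod_{i=1}^{d}[u_{i},g_{i}]\cdot\prod_{j=1}^{t}[a_{j},b_{j}]\qquad
(u_{i},a_{j},b_{j}\in K).\label{c}
\end{equation}
No bound on $t$ is needed.

Suppose that $K$ is not the normal closure of $d+2$ elements. By Lemma
\ref{gens} there is an irreducible $\mathbb{F}_{p}G$-module $V$, of dimension $e$
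say, with
\[
\dim_{\mathbb{F}_{p}}\mathrm{Hom}_{G}(K,V)>(d+2)e.
\]
Let $W$ be the largest quotient of $V\otimes_{\mathbb{F}_{p}}V$ on which $G$ acts
trivially. Any non-zero $v\in V$ generates $V$, and $v^{g}\otimes w$ has the same
image in $W$ as $v\otimes w^{g^{-1}}$. So $v\otimes V$ maps onto $W$, and $\dim
W\leq e$.

Consider the following conditions on $\varphi\in\mathrm{Hom}_{G}(K,V)$:
\begin{equation}
\varphi(u_{1})=\cdots=\varphi(u_{d})=0,\qquad\sum_{j=1}^{t}\varphi(a_{j}%
)\otimes\varphi(b_{j})=0\ \text{ in }W.\label{eqs}
\end{equation}
They amount to $de$ linear and at most $e$ quadratic homogeneous equations over
$\mathbb{F}_{p}$. The degrees add up to at most $(d+2)e$, so there is a solution
$\varphi\neq0$. Put $L=\ker\varphi$. Then $L\vartriangleleft G$ and $K/L\cong V$.

Now compute modulo $[L,G]$, so that $L$ becomes central in $G$. Each $u_{i}$ lies
in $L$, so the first product in (\ref{c}) is trivial. Since $K^{\prime}\leq L$,
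commutation in $K$ induces a bi-additive map $V\times V\rightarrow L$. Its values
are central, so it is $G$-invariant and factors through $W$. By (\ref{eqs}) the
second product in (\ref{c}) is trivial too.

Thus $c\in[L,G]$, contradicting the minimality of $K$.\ \rule{0.5em}{0.5em}

\section{Dense normal subgroups}

\subsection{The main result}

In this section a \emph{simple group} $S$ is either a non-abelian finite simple
group or a centreless compact connected simple Lie group. We identify $S$ with
$\mathrm{Inn}(S)$. A group $A$ with $S\leq A\leq\mathrm{Aut}(S)$ is
\emph{almost-simple}, with socle $S$. The \emph{rank} of $A$ and of $S$ is the
untwisted Lie rank if $S$ is a Lie group or of Lie type, $n$ if $S=\mathrm{Alt}%
(n)$, and $0$ otherwise.

\medskip

\noindent\textbf{Definition} (\cite{NS3})\textbf{.} For finite $S$ put
\[
Q(S)=\left\{
\begin{array}{ll}
\mathrm{PGO}_{2n}^{+}(q) & \text{for }S=D_{n}(q),~n\geq5,\\
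\mathrm{PGO}_{2n}^{-}(q) & \text{for }S={}^{2}\!D_{n}(q),\\
S & \text{for }S=C_{n}(q),\\
\mathrm{InnDiag}(S) & \text{for the remaining groups of Lie type},\\
\mathrm{Aut}(S) & \text{otherwise}.
\end{array}
\right.
\]
Here $\mathrm{PGO}$ is the projective isometry group of the quadratic form. For a
Lie group $S$, put $Q(S)=\mathrm{Aut}(S)$ if $S=\mathrm{PSO}(2n)$ with $n\geq3$,
and $Q(S)=S$ otherwise. Call $A$ \emph{Q-almost-simple} if $S\leq A\leq Q(S)$.

\medskip

A \emph{strictly infinite semisimple} group is a Cartesian product of an infinite
family of non-abelian finite simple groups or compact connected simple Lie
groups. The quotients in the next theorem are continuous ones.

\begin{theorem}
\label{dns}For a compact group $G$ of f.g. type, a proper dense normal subgroup
exists if and only if at least one of the following holds:

\begin{description}
\item[(a)] some quotient of $G$ is infinite and abelian;

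\item[(b)] some quotient of $G$ is strictly infinite semisimple;

\item[(c)] the ranks of the Q-almost-simple quotients of $G$ are unbounded.
\end{description}
\end{theorem}

The proof uses three statements, which are established in Subsections
\ref{lemmas} and \ref{autos}.

\begin{lemma}
\label{product}Let $K_{i}$ $(i\in J)$ be distinct closed normal subgroups of a
compact group $G$, with $G/K_{i}$ almost-simple with socle $S_{i}$. Let $D$ be the
intersection of the inverse images of the $S_{i}$ in $G$. Then $G^{0}\leq D$, the
group $G/D$ is soluble, and the natural map $D\rightarrow\prod_{i\in J}S_{i}$ is
onto.
\end{lemma}

\begin{lemma}
\label{length}For each simple group $S$ of sufficiently large rank there is a
function $\ell:Q(S)\rightarrow\mathbb{Z}_{\geq0}$ such that

\begin{description}
\item[(i)] $\ell(1)=0$, $\ell(x^{-1})=\ell(x^{y})=\ell(x)$ and $\ell(xy)\leq
\ell(x)+\ell(y)$ for all $x,y$;

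\item[(ii)] every coset of $S$ in $Q(S)$ contains an element $x$ with
$\ell(x)\leq2$;

\item[(iii)] the maximum of $\ell$ on $S$ tends to infinity with the rank of $S$.
\end{description}
\end{lemma}

\begin{proposition}
\label{cover}For each $r$ there exists $k$ with the following property. Let $f$ be
an outer automorphism of a simple group $S$, and suppose that $\mathrm{rank}%
(S)\leq r$ or $f\notin Q(S)$. Then every element of $S$ is a product of $k$
$S$-conjugates of elements of $[S,f]$.
\end{proposition}

\subsection{Proof of the theorem}

\emph{Sufficiency.} Quotient maps are open, so a proper dense normal subgroup of
a quotient of $G$ pulls back to one of $G$.

An infinite compact abelian group has an infinite metrizable quotient, dual to a
countably infinite group of characters. This quotient is separable and
uncountable, so it has a proper dense subgroup. That settles (a). In case (b),
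take the restricted direct product of the factors.

In case (c), choose Q-almost-simple quotients $G/K_{j}$ $(j\in\mathbb{N})$ whose
socles $S_{j}$ have large and strictly increasing ranks. Write $g_{j}=gK_{j}$ for
$g\in G$, and put
\[
N=\{g\in G\mid\sup\nolimits_{j}\ell(g_{j})<\infty\}.
\]
By Lemma \ref{length}(i) this is a normal subgroup containing $\bigcap K_{j}$. By
Lemma \ref{product}, the image of $G$ in $\prod G/K_{j}$ contains $\prod S_{j}$.
So Lemma \ref{length}(iii) shows that $N\neq G$. Also, given $g\in G$ and
$m\in\mathbb{N}$, Lemma \ref{length}(ii) provides $h\in G$ with $h_{j}=g_{j}$ for
$j\leq m$ and $\ell(h_{j})\leq2$ for $j>m$. Then $h\in N$. Hence $N$ is dense.

\medskip

\emph{Necessity.} Suppose that (a), (b) and (c) all fail, and let $N$ be a dense
normal subgroup of $G$. We show that $N=G$.

The subgroup $G^{\prime}$ is closed by Theorem \ref{comm}, so it is open as (a)
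fails. Therefore $NG^{\prime}=G$; that is, $G/N$ is \emph{perfect}. Let $G/K_{i}$
$(i\in J)$ be all the almost-simple quotients of $G$. Put $R=\bigcap K_{i}$, and
define $S_{i}$ and $D$ as in Lemma \ref{product}.

\medskip

1. \emph{$NR=G$.} For this step we may assume that $R=1$, so that $D=\prod S_{i}$.
The group $G/ND$ is both perfect and soluble, so $ND=G$. As $G^{0}\leq D$, we can
choose $y_{1},\ldots,y_{d}\in N$ that generate $G$ topologically modulo $D$.

As (c) fails, there exists $r$ such that $G/K_{i}\nleq Q(S_{i})$ whenever
$\mathrm{rank}(S_{i})>r$. So for each $i$ with $G/K_{i}\neq S_{i}$, one of the
$y_{l}$ induces on $S_{i}$ an automorphism to which Proposition \ref{cover}
applies. Partition these indices $i$ into sets $J_{1},\ldots,J_{d}$ accordingly,
and put $T_{l}=\prod_{i\in J_{l}}S_{i}$. Working in each coordinate, we see that
every element of $T_{l}$ is a product of $k$ conjugates of elements of
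$[T_{l},y_{l}]$. Hence $T_{l}\leq N$.

As (b) fails, Lemma \ref{product} shows that only finitely many indices $i$
remain. For each of them, the dense subgroup $N$ does not centralize $S_{i}$, so
$N\cap S_{i}\neq1$ and $S_{i}\leq N$. Thus $D\leq N$, as required.

\medskip

2. \emph{$NG^{0}=G$.} Put $\Gamma=G/G^{0}$. The image of $R$ in $\Gamma$ lies in
$\Gamma_{0}$, so the image of $N$ supplements both $\Gamma_{0}$ and
$\Gamma^{\prime}$. Apply Theorem \ref{supp}.

\medskip

3. \emph{$[G^{0},R]\leq NZ$, where $Z=\mathrm{Z}(G^{0})$.} Compute modulo $Z$. By
(C2), $G^{0}$ is then a product of simple Lie groups, and $G$ permutes the
factors. If a factor $L$ is normal in $G$, then $G/\mathrm{C}_{G}(L)$ is
almost-simple, so $R$ centralizes $L$. Hence $[G^{0},R]$ lies in the product $P$
of the non-normal factors, and it suffices to show that $P\leq N$.

By Step 2 we can choose $z_{1},\ldots,z_{d}\in N$ that generate $G$ topologically
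modulo $G^{0}$. The normalizer of a factor is closed and contains $G^{0}$, so
every factor of $P$ is moved by some $z_{l}$. Fix $z=z_{l}$. Colour the factors
moved by $z$ with three colours, so that $L$ and $L^{z}$ always have different
colours; this can be done on each cycle of $z$, finite or infinite. Let $X$ be the
product of the factors of one colour. Then $X^{z}$ commutes with $X$, so
\[
[a^{-1},b]=[a^{-1}a^{z},b]=[[a,z],b]\in N\qquad(a,b\in X).
\]
Every element of $X$ is a commutator by (C2), so $X\leq N$. As $P$ is the product
of $3d$ such groups $X$, we get $P\leq N$.

\medskip

4. By Steps 1 and 2, both $R$ and $G^{0}$ map onto $G/NZ$. So this group is
abelian by Step 3. It is also perfect, so $NZ=G$. Now $G/N$ is abelian and
perfect, and therefore $N=G$.\ \rule{0.5em}{0.5em}

\subsection{Two lemmas\label{lemmas}}

\noindent\textbf{Proof of Lemma \ref{product}.} Each $\mathrm{Out}(S_{i})$ is
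finite and soluble of derived length at most $3$. For finite groups this is the
Schreier property (\cite{GLS}; see \cite{NS2}, Proposition 1.18), and for Lie
groups $\mathrm{Out}(S_{i})$ embeds in $\mathrm{Sym}(3)$. So $D$ contains $G^{0}$
and the third derived group of $G$. In particular $D$ maps onto each $S_{i}$.

Since $K_{i}=\mathrm{C}_{G}(D/(D\cap K_{i}))$, the subgroups $D\cap K_{i}$ are
distinct. They are maximal normal subgroups of $D$ with non-abelian quotients, so
$D$ maps onto the product of any finitely many of the $S_{i}$. The result follows
by compactness.\ \rule{0.5em}{0.5em}

\medskip

For $S$ of large rank, the definition of $Q(S)$ has a uniform meaning (see
\cite{KL}, Chapter 2 for the finite classical groups). There is a natural module
$V$ and a group $I\leq\mathrm{GL}(V)$ such that $S$ and $Q(S)$ are the images of
$I^{\prime}$ and $I$ modulo scalars. The group $I$ is one of the following:

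\begin{itemize}
\item a symmetric group, acting by permutation matrices;

\item $\mathrm{GL}(V)$, or the isometry group of a hermitian, alternating or
quadratic form, over a finite field;

\item a compact unitary, orthogonal or symplectic group.
\end{itemize}

\noindent We regard $B_{n}(2^{a})$ as $C_{n}(2^{a})$, so that the associated
bilinear or hermitian form is always non-degenerate.

\medskip

\noindent\textbf{Proof of Lemma \ref{length}.} Let $\ell(x)$ be the least rank of
$\tilde{x}-1$, as $\tilde{x}$ ranges over the inverse images of $x$ in $I$.
Property (i) is immediate.

The cosets of $I^{\prime}$ in $I$ are distinguished by the determinant or, in the
finite orthogonal case, by the Dickson invariant and the spinor norm. All values
of these invariants are attained by elements that act trivially on a complement
to one plane (a hyperbolic plane, for finite groups with a form). This gives (ii).

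For (iii), note that $I$ contains a copy of $\mathrm{Alt}(m)$ that permutes $m$
direct summands of $V$, where $m\geq5$ is odd and tends to infinity with the rank.
The summands are coordinate lines for the symmetric group and planes otherwise,
chosen mutually orthogonal and isometric if there is a form. Being perfect,
$\mathrm{Alt}(m)$ lies in $I^{\prime}$. Every eigenspace of an $m$-cycle has
codimension at least $m-1$, so its image $x\in S$ has $\ell(x)\geq m-1$.\ \rule{0.5em}{0.5em}

\subsection{Automorphisms of simple groups\label{autos}}

It remains to prove Proposition \ref{cover}. The finite case rests on the next
lemma.

\begin{lemma}
\label{count}Let $S$ be a finite classical simple group of sufficiently large
rank. If $f\in\mathrm{Aut}(S)\smallsetminus Q(S)$, then $|S:\mathrm{C}_{S}%
(f)|\geq|S|^{1/20}$.
\end{lemma}

\begin{proof}
Let $V$ have dimension $n$ over $F$, where $F=\mathbb{F}_{q^{2}}$ in the unitary
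case. Put $e=n^{2}$ if $I=\mathrm{GL}(V)$, and $e=n(n+1)/2$ otherwise. The order
formulae give $|F|^{e-O(n)}\leq|S|\leq|F|^{n^{2}}$, with an absolute implied
constant. So it suffices to show that $f$ fixes at most
\begin{equation}
|F|^{1+e-n^{2}/16}\label{bound}
\end{equation}
elements $x\in I^{\prime}$ modulo scalars.

We count maps $x$ by choosing in turn the images of basis vectors $b_{1}%
,\ldots,b_{n}$. In general there are at most $|F|^{n}$ choices for $xb_{j}$.
Suppose that $x$ is required to preserve a non-degenerate sesquilinear form, up to
a given non-zero factor. Then the products of $xb_{j}$ with $xb_{1},\ldots
,xb_{j-1}$ are prescribed, which leaves at most $|F|^{n-j+1}$ choices. For $x\in
I$, the product of these bounds is $|F|^{e}$.

By \cite{KL}, Theorem 2.1.4, $f$ is induced either by a semilinear bijection
$\phi:V\rightarrow V$, which is a similarity if there is a form, or, when
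$I=\mathrm{GL}(V)$, by a semilinear bijection $\phi:V\rightarrow V^{\ast}$. In the
latter case each $x$ to be counted preserves the form $(v,w)\mapsto(\phi v)(w)$ up
to a scalar. There are at most $|F|^{1+n(n+1)/2}$ such $x$, which is less than
(\ref{bound}).

So let $\phi:V\rightarrow V$. Take a maximal family $v_{1},\ldots,v_{m}$ such that
\begin{equation}
v_{1},\phi v_{1},\ldots,v_{m},\phi v_{m}\label{basis}
\end{equation}
are linearly independent. We claim that $m\geq n/8$.

Suppose not. Let $W$ be the span of (\ref{basis}), let $U$ be a complement to $W$,
and let $\psi:U\rightarrow U$ be $\phi$ followed by projection along $W$. Then
$\psi\neq0$, because $\dim U>\dim W$. Maximality gives $\psi u\in Fu$ for all
$u\in U$. As $\psi$ is additive and $\dim U\geq2$, it is multiplication by a single
scalar $\lambda\neq0$. Hence $\phi$ is linear, and $\phi-\lambda$ maps $U$ into
$W$. The $\lambda$-eigenspace of $\phi$ therefore has dimension at least
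$n-4m>n/2$. If there is a form, it cannot vanish on this eigenspace, so the
similarity $\lambda^{-1}\phi$ has multiplier $1$. In every case $\lambda^{-1}%
\phi\in I$, whence $f\in Q(S)$. This contradiction proves the claim.

Extend (\ref{basis}) to a basis. Each $x$ to be counted satisfies $x\phi=\mu\phi
x$ for some $\mu\in F$. Once $\mu$ is fixed, $xb_{2i}$ is determined by
$xb_{2i-1}$ for $i\leq m$. This reduces the exponent $e$ by at least
\[
\sum_{i=1}^{m}(n-2i+1)=m(n-m)\geq n^{2}/16,
\]
and (\ref{bound}) follows.
\end{proof}

\medskip

\noindent\textbf{Proof of Proposition \ref{cover}.} We may assume that $r$ is
large.

\medskip

\emph{Finite groups.} Let $Y$ be the set of conjugates of elements of $[S,f]$, so
that $|Y|\geq|S:\mathrm{C}_{S}(f)|>1$. By the theorem of Liebeck and Shalev
(\cite{LiSh}, Theorem 1.1), $S$ is the product of $k$ copies of the normal subset
$Y$ whenever $k\geq c\log|S|/\log|Y|$, where $c$ is an absolute constant. So we
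need only bound $\log|S|/\log|S:\mathrm{C}_{S}(f)|$ in terms of $r$.

If $\mathrm{rank}(S)\leq r$, every proper subgroup of $S$ has index at least
$|S|^{\varepsilon}$, with $\varepsilon=\varepsilon(r)>0$ (\cite{BCP}; see
\cite{NS2}, Proposition 1.24). Otherwise $f\notin Q(S)$, so $S$ is not
alternating. It is therefore classical, and Lemma \ref{count} applies.

\medskip

\emph{Lie groups.} By a theorem of de Siebenthal \cite{dS}, every automorphism of
$S$ preserves some maximal torus $T$ and a Weyl chamber in its Lie algebra
$\mathfrak{t}$. Being outer, $f$ then acts on $\mathfrak{t}$ by a non-trivial
symmetry of the Dynkin diagram. Put $\mathfrak{a}=(f-1)\mathfrak{t}\neq0$, and note
that $\exp\mathfrak{a}=[T,f]$. Every element of $S$ is conjugate into $T$, so it
suffices to write $\mathfrak{t}$ as a sum of $k$ conjugates of $\mathfrak{a}$ under
the Weyl group.

The Weyl group is irreducible on $\mathfrak{t}$. So any proper subspace can be
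enlarged by adding a conjugate of $\mathfrak{a}$, and $k=r$ suffices when
$\mathrm{rank}(S)\leq r$.

In large rank, only types $A$ and $D$ have outer automorphisms, and $f\notin Q(S)$
excludes type $D$. Thus $S=\mathrm{PSU}(n)$ and $\mathfrak{t}=\{x\in\mathbb{R}%
^{n}\mid\sum x_{i}=0\}$, with $(fx)_{i}=-x_{n+1-i}$. Hence
\[
\mathfrak{a}=\{x\in\mathfrak{t}\mid x_{i}=x_{n+1-i}\text{ for all }i\},\qquad
\dim\mathfrak{a}=\lceil n/2\rceil-1.
\]
Permuting coordinates gives one conjugate of $\mathfrak{a}$ on which $x_{1}=x_{2}$,
$x_{3}=x_{4},\ldots$, and another on which $x_{2}=x_{3}$, $x_{4}=x_{5},\ldots$.
These meet in $0$, so their sum has codimension at most $1$ in $\mathfrak{t}$.
Adding a third conjugate gives all of $\mathfrak{t}$, so here $k=3$
suffices.\ \rule{0.5em}{0.5em}

\end{document}
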